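\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RE}{\mathbb{R}_{\mathrm{RE}}}
\newcommand{\Gm}{\mathrm{G}_m}
\newcommand{\Ga}{\mathrm{G}_a}
\newcommand{\td}{\mathrm{td}}
\newcommand{\etd}{\mathrm{etd}}
\newcommand{\ecl}{\mathrm{ecl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Der}{\mathrm{Der}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title[Implicit and explicit elementary solutions]{Implicit and explicit elementary solutions: a proof by counting}
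\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaoui and Kirby proved that if a differential equation with elementary coefficients is internal to the constants, then its exponentially algebraic solutions are elementary. We deduce this from Ax's theorem by counting transcendence degrees on a large number of independent conjugates of a solution. No differential Galois theory is needed.

The same count gives the general form of their theorem, for types analyzable in the constants, and leads to their description of the binding groups. In both results, the hypothesis that the base field is self-sufficient turns out to be unnecessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article compares two ways of building functions from the exponential. The {\em elementary functions} are built explicitly, by taking exponentials and logarithms and by solving algebraic equations. The {\em exponentially algebraic functions} are built implicitly: they are the holomorphic functions definable in the o-minimal structure $\RE$, the real field expanded by the restriction of the complex exponential to a compact box \cite{vandenDries}. The question is:
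\begin{quote}
for which differential equations is every implicit solution an explicit one?
\end{quote}
Jaoui and Kirby \cite{JK} gave a general answer. Our purpose is to give a short proof of their result, Theorem \ref{intro-A} below, and of its Galois-theoretic companion, Theorem \ref{intro-B}.

\subsection{Earlier work} The two classes are different, since Liouville showed that the solutions of $we^w=z$ are not elementary. That they agree on integrals of algebraic functions was asserted by Abel and proved by Ritt, see \cite{Ritt}. Risch \cite{Risch} extended this to integrals of elementary functions, and Singer \cite{Singer} studied elementary relations among solutions of differential equations. Ax's theorem \cite{Ax} has been a standard tool in the subject since the work of Rosenlicht \cite{Rosenlicht}; see also \cite{Pila-Tsimerman}.

\subsection{The theorem of Jaoui and Kirby} A differential equation is {\em internal to the constants} when all of its solutions, in all differential field extensions, can be written algebraically in terms of constants, a fixed finite set of solutions and their derivatives. Linear, Riccati and elliptic equations have this property.

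\begin{thmx}[{\cite[Theorem A]{JK}}; Corollary \ref{cor-analytic}]\label{intro-A}
Let $\varphi$ be a holomorphic solution of an algebraic differential equation which has elementary coefficients and is internal to the constants. If $\varphi$ is exponentially algebraic, then $\varphi$ is elementary.
\end{thmx}

The general form, given in \cite[Section 4.5]{JK} over a self-sufficient differential field, says that the types realized in elementary extensions without new constants are exactly those which are exponentially algebraic and analyzable in the constants. We prove it over every algebraically closed differential field as Theorem \ref{theoremA}.

\subsection{Binding groups} The Galois group of an internal type is called its {\em binding group}. In the next statement, $\ecl^K$ is the exponential algebraic closure of \cite{Kirby-semiab}, recalled in Section 2.

\begin{thmx}[cf.\ {\cite[Theorem B]{JK}}; Corollary \ref{cor-B}]\label{intro-B}
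Let $K$ be a differentially closed field and let $k_0$ be a differential subfield with the same constants. If $a\in\ecl^K(k_0)$ and $\tp(a/k_0)$ is internal to the constants, then its binding group is linear and abelian-by-finite.
\end{thmx}

The refined version of \cite[Section 4.5]{JK}, which gives generators in Liouville's form, is Theorem \ref{theoremB}. Here too, self-sufficiency is assumed in \cite{JK} and is not needed below.

\subsection{Relation with the original proof} To our knowledge, the proof in \cite{JK} is the only one so far. It obtains Theorem \ref{intro-A} from Theorem \ref{intro-B}, and Theorem \ref{intro-B} by excluding the unwanted groups in turn. Nonlinear groups are excluded using the abelian reduction theorem of \cite{Jaoui-Moosa}, Kolchin's theory of abelian extensions and invariant differentials on abelian varieties. Noncommutative groups are excluded using coparallelisms and the Maurer--Cartan equation.

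We replace all of this by one inequality (Lemma \ref{lemma-key}):
\begin{quote}
{\em if $b$ is internal to the constants over $k$ and $x_1',\ldots,x_n'$ are $\Q$-linearly independent modulo $k$, then $x_1,\ldots,x_n,e^{x_1},\ldots,e^{x_n}$ have transcendence degree at least $n$ over $k(b)$.}
\end{quote}
To prove it, one applies Ax's theorem to $m$ independent conjugates of the data. Internality says that the conjugates of $b$ contribute a bounded transcendence degree over the constants, and this contribution disappears as $m\to\infty$. The elementary tower is then read off from a comparison of dimensions (Proposition \ref{prop-main}). The only other input to this step is the Kolchin--Ostrowski theorem, whose short proof we recall. Binding groups appear only at the end, in the proof of Theorem \ref{intro-B}.

Removing a bounded error by taking many copies is the familiar tensor power trick, and Ax--Schanuel inequalities have been applied to Morley sequences before, for instance in \cite[Section 5]{BCFN}. The preliminary Lemmas \ref{lemma-implicit}, \ref{lemma-differential} and \ref{lemma-analytic} adapt arguments from \cite{Kirby-semiab,Kirby-alg,JK}, and the induction from internal to analyzable types is as in \cite{JK}. No result of \cite{JK} is used. We do not reprove the comparison of pregeometries in \cite[Theorem C]{JK}; the one implication needed for Theorem \ref{intro-A} is derived in Section 3, as it is there, from a theorem of Wilkie.

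\section{Preliminaries on exponential algebraicity and internality}

All fields have characteristic zero and all tuples are finite. We work in a large saturated differentially closed field $\UU$ with field of constants $\CC$. Throughout,
\begin{quote}
$K\subset\UU$ is a small differentially closed field with field of constants $C$, and $k$ is an algebraically closed differential field with $C\subset k\subset K$.
\end{quote}
We write $k\langle a\rangle$ for the differential field generated by $a$ over $k$. The realizations of $\tp(a/k)$ in $\UU$ are called the {\em conjugates} of $a$ over $k$.

If $y\neq0$ and $y'/y=x'$, then $y$ is an {\em exponential} of $x$ and $x$ is a {\em logarithm} of $y$. An {\em elementary extension} is obtained by adjoining, finitely many times, an algebraic element or an exponential or logarithm of an element already constructed.

\subsection{Two classical theorems}

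\begin{fact}[Ax {\cite[Theorem 3]{Ax}}]\label{fact-Ax}
Let $D$ be a derivation of a field $F$, with kernel $F_0$. Let $n\geq1$, and let $x_i\in F$ and $y_i\in F^*$ satisfy $Dy_i=y_iDx_i$ for $i\leq n$. If $Dx_1,\ldots,Dx_n$ are $\Q$-linearly independent, then
$$\td(x_1,\ldots,x_n,y_1,\ldots,y_n/F_0)\geq n+1.$$
\end{fact}

\begin{fact}[Kolchin--Ostrowski {\cite[Section 2]{Kolchin}}]\label{fact-KO}
Let $t_1,\ldots,t_r\in K$ and $u_1,\ldots,u_s\in K^*$ satisfy $t_i'\in k$ and $u_j'/u_j\in k$. If these $r+s$ elements are algebraically dependent over $k$, then $k$ contains either a nontrivial $C$-linear combination of the $t_i$, or a monomial $u^\gamma$ with $\gamma\in\mathbb Z^s\setminus\{0\}$.
\end{fact}

\begin{proof}
We recall the usual argument. Extend the derivation of $k$ to a derivation $\partial$ of the polynomial ring $k[T,U]$ by $\partial T_i=t_i'$ and $\partial U_j=(u_j'/u_j)U_j$, and put $\ell_\gamma=(u^\gamma)'/u^\gamma$. Let $P=\sum_\gamma P_\gamma(T)U^\gamma$ be a monic polynomial vanishing at $(t,u)$ whose leading monomial $T^\alpha U^\beta$ is least possible for the degree-lexicographic order. The polynomial $\partial P-\ell_\beta P$ vanishes at $(t,u)$ and involves only smaller monomials, so it is zero. Thus $\partial P_\gamma=\ell_{\beta-\gamma}P_\gamma$ for all $\gamma$.

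If $P_\gamma\neq0$ for some $\gamma\neq\beta$, its leading coefficient $h$ satisfies $h'=\ell_{\beta-\gamma}h$, so $u^{\beta-\gamma}\in Ch\subset k$. Otherwise $P_\beta$ has positive degree and $\partial P_\beta=0$. The operators $\partial/\partial T_i$ commute with $\partial$, so $\partial$ kills a polynomial $\sum c_iT_i+h$ of degree exactly one. Then the $c_i$ and $\sum c_it_i+h$ belong to $C$.
\end{proof}

\subsection{Implicit extensions} By a {\em substructure} we mean an algebraically closed field $L$ with $C\subset L\subset K$, not necessarily stable under the derivation. Put
$$\Gamma(L)=\{(y,x)\in\Gm(L)\times\Ga(L)\mid y'/y=x'\}.$$
For substructures $L\subset M$, the quotient $\Gamma(M)/\Gamma(L)$ is a $\Q$-vector space. When $\td(M/L)$ is finite, the {\em predimension} is
$$\delta(M/L)=\td(M/L)-\dim_\Q\Gamma(M)/\Gamma(L)\in\mathbb Z\cup\{-\infty\}.$$
It is additive in towers, and $\delta(M/C)\geq0$ by Fact \ref{fact-Ax}.

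For a tuple $a$ from $K$, let $\etd(a/C)$ be the least value of $\delta(N/C)$ over the substructures $N$ of finite transcendence degree over $C$ which contain $a$. This is the dimension function of the pregeometry $\ecl^K$ of \cite[Section 2.7]{Kirby-semiab} used in \cite{JK}. Thus $a$ is {\em exponentially algebraic over $k$}, written $a\in\ecl^K(k)$, when $\etd(a,b/C)=\etd(b/C)$ for some tuple $b$ from $k$. A type over $k$ is {\em weakly orthogonal to the constants} if it is realized in some $K$ as above, and {\em exponentially algebraic} if it is realized in $\ecl^K(k)$ for some such $K$.

\begin{defn}
A substructure $M\supset k$ with $\td(M/k)$ finite is an {\em implicit extension} of $k$ if
\begin{equation}\label{eq-implicit}
\td(M/L)\leq\dim_\Q\Gamma(M)/\Gamma(L)
\end{equation}
for every substructure $L$ with $k\subset L\subset M$.
\end{defn}

\begin{lem}\label{lemma-implicit}
Every tuple $a\in\ecl^K(k)$ lies in an implicit extension of $k$.
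\end{lem}

\begin{proof}
Choose $b$ in $k$ and a substructure $N$ containing $a,b$ with $\delta(N/C)=\etd(b/C)$. Set $M=(kN)^{alg}$ and let $k\subset L\subset M$ be a substructure. We have $\td(M/L)\leq\td(N/N\cap L)$, and $\Gamma(N)/\Gamma(N\cap L)$ embeds in $\Gamma(M)/\Gamma(L)$. Hence
$$\delta(M/L)\leq\delta(N/N\cap L)=\delta(N/C)-\delta(N\cap L/C)\leq0,$$
where the last inequality holds because $N\cap L$ contains $b$.
\end{proof}

The next lemma is needed only to pass from internal to analyzable types.

\begin{lem}\label{lemma-differential}
An implicit extension $M$ of $k$ is a differential field.
\end{lem}

\begin{proof}
Suppose that $g\in M$ and $g'\notin M$. Choose an $M$-linear map $\lambda:K\to M$ with $\lambda(M)=0$ and $\lambda(g')\neq0$. Then $Dh=\lambda(h')$ defines a nonzero derivation of $M$ which vanishes on $k$ and satisfies $Dy=yDx$ for $(y,x)\in\Gamma(M)$. Its kernel $L$ is a substructure, and $n=\td(M/L)\geq1$.

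By (\ref{eq-implicit}), there are $n$ pairs $(y_i,x_i)\in\Gamma(M)$ which are independent modulo $\Gamma(L)$. The $Dx_i$ are $\Q$-linearly independent, because a pair $(y,x)\in\Gamma(M)$ with $Dx=0$ lies in $\Gamma(L)$. Fact \ref{fact-Ax} gives $\td(M/L)\geq n+1$, a contradiction.
\end{proof}

\subsection{Internality and analyzability} A tuple $b$, or its type, is {\em internal} (to the constants) over $k$ if there is a small differential field $B\supset k$ such that all conjugates of $b$ over $k$ lie in the compositum $B\CC$. It is {\em almost internal} if they all lie in $(B\CC)^{alg}$. In either case, compactness shows that finitely many elements of $B$ suffice, so there is a tuple $f$ such that
\begin{equation}\label{eq-internal}
\text{every conjugate of } b \text{ over } k \text{ is algebraic over } \CC(f).
\end{equation}
Both properties are preserved by concatenating tuples. An element $t$ with $t'\in k$ is internal, since its conjugates lie in $t+\CC$. So is an element $u$ with $u'/u\in k$, since its conjugates lie in $\CC u$.

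The type of $a$ over $k$ is {\em analyzable} (in the constants) if there is a tower
\begin{equation}\label{eq-analysis}
k=k_0\subset k_1\subset\cdots\subset k_l,\qquad k_i=k_{i-1}\langle a_i\rangle^{alg},
\end{equation}
with $a$ in $k_l$ and each $a_i$ almost internal over $k_{i-1}$. It is standard that one obtains the same notion by requiring $k_l=k\langle a\rangle^{alg}$; see \cite[Chapters 7 and 8]{Pillay} and \cite{Jin}.

\section{Relation with definable holomorphic functions}

We use Wilkie's description of definable germs at generic points \cite{Wilkie}, in the form which it takes for the exponential by \cite[Lemma 4.3]{JKLS}.

\begin{fact}\label{fact-Wilkie}
Let $\varphi$ be a holomorphic function of one variable, definable with parameters in $\RE$. On some disc $V$ in its domain, there are holomorphic functions $g_1=\varphi,g_2,\ldots,g_m$ and there are
$$F_1,\ldots,F_m\in\C[z,e^z,X_1,\ldots,X_m,e^{X_1},\ldots,e^{X_m}]$$
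such that $F_i(z,g(z))=0$ for all $i$ and $\det(\partial F_i/\partial X_j)(z,g(z))\neq0$.
\end{fact}

\begin{lem}\label{lemma-analytic}
In this situation, suppose that $K$ contains the field $\mathcal M(V)$ of meromorphic functions on $V$, that $C=\C$ and that $z,e^z\in k$. Then
$$M=k(g_1,\ldots,g_m,e^{g_1},\ldots,e^{g_m})^{alg}$$
is an implicit extension of $k$.
\end{lem}

\begin{proof}
For a substructure $k\subset L\subset M$, consider the $M$-linear map
$$\Der(M/L)\to\mathrm{Hom}_\Q\big(\Gamma(M)/\Gamma(L),M\big),\qquad D\mapsto\big((y,x)\mapsto Dy/y-Dx\big).$$
If $D$ is in the kernel, then $D(e^{g_j})=e^{g_j}Dg_j$, so applying $D$ to $F_i(z,g)=0$ gives $\sum_j(\partial F_i/\partial X_j)(z,g)\,Dg_j=0$ for all $i$. Hence every $Dg_j$ vanishes and $D=0$. The map is therefore injective. Since $\Der(M/L)$ has dimension $\td(M/L)$, this proves (\ref{eq-implicit}).
\end{proof}

\section{The integration theorems}

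Subsections 4.1 and 4.2 contain the counting argument. The theorems are deduced from it in Subsection 4.3.

\subsection{Ax's inequality over an internal tuple}

\begin{lem}\label{lemma-key}
Let $b$ be almost internal over $k$. Let $(y_1,x_1),\ldots,(y_n,x_n)\in\Gamma(K)$ be such that $x_1',\ldots,x_n'$ are $\Q$-linearly independent modulo $k$. Then
$$\td(x,y/k(b))\geq n.$$
\end{lem}

\begin{proof}
Put $d=\td(x,y/k(b))$. Choose a tuple $e$ from $k$ with $\td(x,y/\Q(e,b))=d$, and a tuple $f$ as in (\ref{eq-internal}). For $m\geq1$, take independent conjugates $(b^j,x^j,y^j)$, $1\leq j\leq m$, of $(b,x,y)$ over $k$. Independence means that the fields $L_j=k\langle b^j,x^j,y^j\rangle$ are algebraically independent over $k$.

The $mn$ elements $(x_i^j)'$ are $\Q$-linearly independent. Indeed, suppose that $\zeta_1+\cdots+\zeta_m=0$, where $\zeta_j=\sum_iq_{ij}(x_i^j)'$ and $q_{ij}\in\Q$. Each $\zeta_j$ lies both in $L_j$ and in the compositum of the other fields, hence in $k^{alg}=k$. By hypothesis, all the $q_{ij}$ vanish.

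Now apply Fact \ref{fact-Ax} in $\UU$. All the $b^j$ are algebraic over $\CC(e,f)$, so each $(x^j,y^j)$ has transcendence degree at most $d$ over this field. Therefore
$$mn\leq\td(x^1,y^1,\ldots,x^m,y^m/\CC)\leq\td(e,f/\CC)+md.$$
Since $e$ and $f$ do not depend on $m$, letting $m\to\infty$ gives $n\leq d$.
\end{proof}

\subsection{Internal elements of an implicit extension}

\begin{Prop}\label{prop-main}
Let $M$ be an implicit extension of $k$ and let $a$ be a tuple from $M$ which is almost internal over $k$. There are $t_1,\ldots,t_r,u_1,\ldots,u_s\in M$, algebraically independent over $k$, such that
\begin{itemize}
\item[(i)] each $t_i$ is a logarithm of an element of $k$,
\item[(ii)] each $u_j$ is an exponential of an element $w_j\in k+Ct_1+\cdots+Ct_r$,
\item[(iii)] $a$ is algebraic over $k(t,u)$.
\end{itemize}
In particular, $k(t,u,a)$ is an elementary extension of $k$.
\end{Prop}

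\begin{proof}
Consider the divisible groups $\Gamma(k)\subset\Gamma_0\subset\Gamma_1\subset\Gamma(M)$, where
$$\Gamma_0=\{(y,x)\in\Gamma(M)\mid y\in k\},\qquad\Gamma_1=\{(y,x)\in\Gamma(M)\mid x'\in k\}.$$
We make three choices.
\begin{itemize}
\item Among the logarithms in $M$ of elements of $k$, let $t=(t_1,\ldots,t_r)$ be a maximal family which is algebraically independent over $k$. Then $\Gamma_0\subset\Gamma(k(t)^{alg})$.
\item Let the pairs $(u_j,w_j)$ lift a $\Q$-basis of $\Gamma_1/\Gamma_0$. No nontrivial monomial in the $u_j$ lies in $k$, so the $t_i$ and $u_j$ are algebraically independent over $k$ by Fact \ref{fact-KO}. In particular, the number $s$ of these pairs is finite.
\item Let the pairs $(y_i,x_i)$ lift a $\Q$-basis of $\Gamma(M)/\Gamma_1$, and let $n$ be their number. The $x_i'$ are $\Q$-linearly independent modulo $k$.
\end{itemize}
The tuple $b=(a,t,u,w)$ is almost internal over $k$, because $t_i'$ and $u_j'/u_j=w_j'$ lie in $k$. Lemma \ref{lemma-key}, applied to finite subfamilies of the $(y_i,x_i)$, shows that $n$ is finite and that
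$$\td(M/k(b))\geq n.$$
On the other hand, (\ref{eq-implicit}) with $L=k(t)^{alg}$ gives $\td(M/k(t))\leq\dim_\Q\Gamma(M)/\Gamma_0=s+n$, that is,
$$\td(M/k(t,u))\leq n.$$
Hence $b$ is algebraic over $k(t,u)$, which proves (iii).

In particular, for each $j$ the family $(w_j,t,u)$ is algebraically dependent over $k$. By Fact \ref{fact-KO}, a nontrivial $C$-linear combination of $w_j,t_1,\ldots,t_r$ lies in $k$. The coefficient of $w_j$ is nonzero since $t$ is algebraically independent over $k$. This proves (ii).
\end{proof}

\subsection{Proofs of Theorems \ref{intro-A} and \ref{intro-B}}

\begin{theorem}[General form of Theorem \ref{intro-A}]\label{theoremA}
Let $k$ be an algebraically closed differential field and let $p$ be a complete type over $k$, weakly orthogonal to the constants. The following are equivalent:
\begin{itemize}
\item[(i)] some (equivalently, every) realization of $p$ lies in an elementary extension of $k$ without new constants,
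\item[(ii)] $p$ is exponentially algebraic and analyzable in the constants.
\end{itemize}
\end{theorem}

\begin{proof}
The two forms of (i) agree because $\Aut(\UU/k)$ permutes the realizations of $p$ transitively.

(i) $\Rightarrow$ (ii). Take for $K$ a differential closure of the elementary extension. Each generator of the tower is algebraic or internal over the preceding ones, so $p$ is analyzable. Adjoining to a substructure $N$ an exponential or a logarithm of one of its elements, and taking the algebraic closure, does not increase $\delta(N/C)$. So each generator is also exponentially algebraic over $k$ and the preceding ones, and the whole tower lies in $\ecl^K(k)$.

(ii) $\Rightarrow$ (i). Let $a\in\ecl^K(k)$ realize $p$, and take a tower (\ref{eq-analysis}) with $k_l=k\langle a\rangle^{alg}$. By Lemmas \ref{lemma-implicit} and \ref{lemma-differential}, $k_l$ is contained in an implicit extension $M$ of $k$. By definition, $M$ is also an implicit extension of each $k_i$. Let $E$ be the union of the elementary extensions of $k$ in $K$. It is an algebraically closed differential field, closed under taking exponentials and logarithms in $K$. If $k_{i-1}\subset E$, then Proposition \ref{prop-main} over $k_{i-1}$ shows that $a_i$ lies in $E$, so $k_i\subset E$. By induction, $a$ lies in $E$.
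\end{proof}

\begin{cor}[Theorem \ref{intro-A}]\label{cor-analytic}
Let $\varphi$ be a holomorphic function definable in $\RE$. If $\varphi$ solves an algebraic differential equation which has elementary coefficients and is internal to the constants, then $\varphi$ is elementary.
\end{cor}

\begin{proof}
Take $V$ as in Fact \ref{fact-Wilkie}. After shrinking $V$, the coefficients and $e^z$ lie in an elementary extension $E\subset\mathcal M(V)$ of $\C(z)$. Let $K$ be a differential closure of $\mathcal M(V)$ and let $k=E^{alg}$. By Lemma \ref{lemma-analytic}, $\varphi$ lies in an implicit extension $M\subset\mathcal M(V)^{alg}$ of $k$. All conjugates of $\varphi$ over $k$ solve the equation, so $\varphi$ is almost internal over $k$.

By Proposition \ref{prop-main}, $\varphi$ lies in an elementary extension of $k$ inside $M$. Only finitely many elements of $k$ are involved, so $\varphi$ lies in an elementary extension of $\C(z)$ inside $M$. Its generators are algebraic over $\mathcal M(V)$, and are therefore represented by meromorphic functions on a smaller disc.
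\end{proof}

We turn to Theorem \ref{intro-B}. Let $k_0$ be a differential field with $C\subset k_0\subset K$, and let $q$ be an internal type over $k_0$ realized in $K$. Its {\em binding group} is the group of permutations of $q(\UU)$ induced by $\Aut(\UU/k_0\CC)$.

\begin{fact}[{\cite[Appendix B]{Hrushovski}, \cite[Chapter VI]{Kolchin-book}}]\label{fact-binding}
The binding group and its action are definable, the action is transitive, and the group is definably isomorphic to the $\CC$-points of an algebraic group. Its identity component is the subgroup induced by $\Aut(\UU/k_0^{alg}\CC)$. In particular, it is connected if $k_0$ is algebraically closed.
\end{fact}

\begin{theorem}[Refined form of Theorem \ref{intro-B}]\label{theoremB}
Let $k$ be an algebraically closed differential field, and let $a\in\ecl^K(k)$ be a tuple whose type $p$ over $k$ is internal to the constants. Then
$$k\langle a\rangle=k(\xi_1,\ldots,\xi_\mu,\eta_1,\ldots,\eta_\nu),$$
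where the generators are algebraically independent over $k$ and each $\xi_i'$ and each $\eta_j'/\eta_j$ has the form
\begin{equation}\label{eq-Liouville}
g'+\sum_l\lambda_l\,\frac{h_l'}{h_l}\qquad(g\in k,\ h_l\in k^*,\ \lambda_l\in C).
\end{equation}
Consequently:
\begin{itemize}
\item[(1)] the binding group of $p$ is definably isomorphic to $(\Ga^\mu\times\Gm^\nu)(\CC)$,
\item[(2)] $p$ is interdefinable with the product of the types $\tp(\xi_i/k)$ and $\tp(\eta_j/k)$,
\item[(3)] the realizations of these types have the respective forms $g+\sum\lambda_l\ln(h_l)$ and $e^g\prod h_l^{\lambda_l}$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $t,u,w$ from Lemma \ref{lemma-implicit} and Proposition \ref{prop-main}. What remains is to remove the algebraic extension in (iii). We show that it is enough to extract roots of the $u_j$.

For $N\geq1$, choose $v_j\in K$ with $v_j^N=u_j$. The tuple $(a,t,v)$ is internal over $k$. Let $G_N$ be its binding group, and let $H_N$ be the kernel of the definable homomorphism
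$$G_N\to(\Ga^r\times\Gm^s)(\CC),\qquad\sigma\mapsto(\sigma t-t,\ \sigma v/v).$$
For any conjugate $(\tilde a,\tilde t,\tilde v)$, the tuples $\tilde t-t$ and $\tilde v/v$ are constant, so $H_N$ fixes $\tilde t$ and $\tilde v$. As $\tilde a$ is algebraic over $k(\tilde t,\tilde v)$, all orbits of $H_N$ are finite. The identity component of $H_N$ thus acts trivially, and $H_N$ is finite. The commutator subgroup of the connected group $G_N$ is connected and contained in $H_N$, hence trivial. So $G_N$ is connected and commutative, and therefore divisible.

Now take $N=|H_1|$, and let $\tilde a$ be a conjugate of $a$ over $k(t,v)$. By transitivity and divisibility, some $\tau\in\Aut(\UU/k\CC)$ satisfies $\tau^N(a,t,v)=(\tilde a,t,v)$. Then $N(\tau t_i-t_i)=0$ and $(\tau v_j/v_j)^N=1$, so $\tau$ fixes $t$ and $u$. It thus induces an element of $H_1$, whence $\tilde a=\tau^Na=a$. This proves that $a$ lies in $k(t,v)$.

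The extension $k(t,v)/k$ is Picard--Vessiot, with group $(\Ga^r\times\Gm^s)(C)$ acting by translations. By the Galois correspondence \cite[Proposition 1.34]{vdP-Singer}, $k\langle a\rangle$ is the fixed field of an algebraic subgroup $H$. Such a subgroup is the product of a subspace of $\Ga^r$ and a subgroup of $\Gm^s$, so it is defined by independent linear forms $\ell_1,\ldots,\ell_\mu$ and independent characters $\chi_1,\ldots,\chi_\nu$. Put $\xi_i=\ell_i(t)$ and $\eta_j=\chi_j(v)$. These elements are algebraically independent over $k$, and the subgroup fixing them is $H$. Hence the differential field $k(\xi,\eta)$ equals $k\langle a\rangle$.

The elements (\ref{eq-Liouville}) form a $C$-vector space. By (i) and (ii) it contains each $t_i'$ and each $v_j'/v_j=w_j'/N$, hence each $\xi_i'$ and $\eta_j'/\eta_j$. Assertion (3) is this statement in integrated notation, and (2) expresses the algebraic independence of the generators. Finally, the conjugates of $(\xi,\eta)$ are its translates under $(\Ga^\mu\times\Gm^\nu)(\CC)$, which gives (1).
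\end{proof}

\begin{cor}[Theorem \ref{intro-B}]\label{cor-B}
Let $k_0$ be a differential field with $C\subset k_0\subset K$, and let $a\in\ecl^K(k_0)$ be internal over $k_0$. The binding group of $\tp(a/k_0)$ is linear and abelian-by-finite.
\end{cor}

\begin{proof}
The type has finitely many extensions to $k=k_0^{alg}$. They are conjugate to $\tp(a/k)$ under $\Aut(\UU/k_0)$, so Theorem \ref{theoremB} applies to each of them. By Fact \ref{fact-binding}, the identity component of the binding group embeds definably in the product of their binding groups. It is therefore linear and commutative.
\end{proof}

\section{An application}

The study of Lambert's and Kepler's equations in \cite[Section 5.4]{JK} begins by excluding almost internality, using Theorem \ref{intro-A} and Liouville's theorem that their solutions are not elementary. Lemma \ref{lemma-key} gives this step directly.

\begin{cor}
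Let $w$ be a holomorphic solution of $we^w=z$ or of $w-\sin(w)=z$. Then $w$ is not almost internal over $k=\C(z)^{alg}$.
\end{cor}

\begin{proof}
Put $x=w$ in the first case and $x=iw$ in the second. In both cases $x$ is nonconstant and $e^x$ is algebraic over $k(w)$, so $w\notin k$ by Fact \ref{fact-Ax}. We have $w'=w/(z(1+w))$ in the first case and $w'=1/(1-\cos(w))$ in the second. Either formula shows that $w'\in k$ would force $w\in k$. Thus $x'\notin k$. If $w$ were almost internal, Lemma \ref{lemma-key} with $b=w$ would give $\td(x,e^x/k(w))\geq1$, a contradiction.
\end{proof}

\end{document}
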